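\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\Large A Simpler Bipartiteness Test for Geometric Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that the intersection graph of $n$ line segments in the plane can be two-colored, or an odd cycle found in it, in $O(n\log n)$ time. Our algorithm is a plane sweep with three update rules. It records at most $2n$ intersecting pairs and leaves the coloring to breadth-first search. It does not maintain connected components, and it needs no union-find structure, Jordan curve argument, or general position assumption. We deduce the same time bound for simple polygons. We also give an elementary proof of Eppstein's $O(n\log n)$ bound for balls in any fixed dimension.
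\end{abstract}

\section{Introduction}

Imagine that $n$ straight wires are to be assigned to the two sides of a circuit board, with no two wires on the same side touching. How quickly can we find such an assignment, or show that there is none? We are asking for a proper two-coloring of the \emph{intersection graph} of the wires, in which two objects are adjacent when they have a point in common. The same question arises in graph drawing, when one checks whether the edges of a straight-line drawing can be split into two crossing-free layers~\cite{DEH}. Breadth-first search answers it, but the graph to be searched may have $\Theta(n^2)$ edges even when it is bipartite.

Eppstein~\cite{Epp} showed that $O(n\log n)$ time suffices. His algorithm sweeps a vertical line across the segments, and groups those that cross the line into \emph{bundles}: maximal consecutive runs that belong to one connected component of the part already swept. Besides the bundles and an event queue, it maintains a union-find structure with parity bits for the components, and two search trees for the color classes of each component. One component may own many bundles, so a Jordan curve argument is used to show that components nest. This nesting controls the splicing of trees and the repair of bundles when two components merge. The proof takes eleven lemmas.

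Our observation is that the sweep does not need to know the components. When a new segment starts in the middle of a group, we cut the group in two and forget that the halves were related. If they later run into each other, we treat them as strangers: we record the intersecting pair and merge the groups. The pair may be redundant, but each segment creates at most two new groups, so there can be only $2n$ merges. Every update is then local, and all global questions of parity can wait until the sweep is over.

Formally, call a spanning subgraph $H$ of a graph $G$ a \emph{certificate} for $G$ if every proper two-coloring of $H$ is also proper for $G$. The condition holds vacuously when $H$ contains an odd cycle. Breadth-first search in a certificate takes time linear in its size and returns either a proper two-coloring of $G$ or an odd cycle of $G$. Our task is therefore to find a certificate with $O(n)$ edges.

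\section{New Results}

We give simpler proofs of all three $O(n\log n)$ bipartiteness bounds of~\cite{Epp}.

\begin{itemize}
\item For line segments, the main case, we find a certificate with at most $2n$ edges (Section~\ref{sec:segments}). The proof rests on two invariants. Shared endpoints, multiple crossings and collinear overlaps need no separate treatment.

\item For simple polygons with $n$ sides in all, we reduce the problem to the segment case and point location, instead of designing a second sweep (Section~\ref{sec:polygons}).

\item For balls in $\R^d$, we construct either the whole intersection graph or a triangle in it (Section~\ref{sec:balls}). The proof in~\cite{Epp} modifies the separator algorithm of Eppstein, Miller and Teng~\cite{EMT}, which uses approximate centerpoints, projective transformations and cuttings. We use a weaker separator that needs only linear-time selection and a volume bound.
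\end{itemize}

As in~\cite{Epp}, the algorithms are deterministic, use unit-cost real arithmetic, and return a two-coloring or an odd cycle. We do not revisit that paper's generic subquadratic algorithm or its results on connectivity and hardness.

The closest earlier work is Eppstein's own, and we know of no previous simplification of his sweep. From it we keep the idea of grouping consecutive segments and scheduling crossings only between the extreme segments of neighboring groups, or neighbors of one color. Testing only neighbors goes back to Shamos and Hoey~\cite{SH} and Bentley and Ottmann~\cite{BO}. Our sequence of pairs of sorted lists resembles the \emph{pile of twin stacks} used by Rosenstiehl and Tarjan~\cite{RT} for planarity and stack-sorting problems. When the two-coloring is given in advance, Mantler and Snoeyink~\cite{MS} process crossings in batches by splitting and merging bundles, and Zhao and Dobkin~\cite{ZD} find connected components in $O(n\log n)$ time. The word ``certificate'' is borrowed from sparsification~\cite{EGIN}.

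The section on balls combines known ideas. The recursion is that of~\cite{EMT}. Choosing a separator from a family of nested surfaces follows Smith and Wormald~\cite{SW} and Har-Peled~\cite{HP}. Hoffmann, Kusters and Miltzow~\cite{HKM} use selection and a halving search, much as we do, to separate disjoint unit balls. Chan~\cite{Chan} finds triangles among fat objects in $O(n\log n)$ time by a different method, based on shifted quadtrees.

\section{Sweeping Segments}
\label{sec:segments}

Let $G$ be the intersection graph of $n$ closed segments, some of which may be single points. We may assume that no segment of positive length is vertical: apply the shear $(x,y)\mapsto(x+\lambda y,y)$, with $\lambda$ larger than $|\Delta x/\Delta y|$ for every non-horizontal segment.

We move a vertical line from left to right. A segment is \emph{active} from the processing of its left endpoint until the processing of its right endpoint, and its \emph{height} is the $y$-coordinate at which it meets the sweep line. We keep the active segments in a sequence of \emph{blocks}. Each block is a pair of lists, and a block is discarded whenever both of its lists are empty. We write $a\prec b$ if $a$ is in an earlier block than $b$, or is earlier than $b$ in the same list. Thus two distinct active segments are incomparable exactly when they are in opposite lists of one block.

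We \emph{watch} a pair $(a,b)$ if either
\begin{itemize}
\item $b$ immediately follows $a$ in a list, or
\item $a$ is last in a list of some block, and $b$ is first in a list of the next block.
\end{itemize}
The order $\prec$ is the transitive closure of the watched pairs.

The events of the sweep are the segment endpoints and the \emph{contacts}. The contact of a currently watched pair is the leftmost common point of its two segments on or to the right of the sweep line, if there is one. We always process a leftmost pending event. Among events with the same $x$-coordinate, left endpoints come first, then contacts, then right endpoints; other ties are broken arbitrarily. We begin with no blocks and with an edgeless graph $H$ on the segments, and apply the following rules.

\begin{description}
\item[Left endpoint of $s$.] Find the first block that contains a segment at least as high as $s$. Cut each of its lists into the segments lower than $s$ and the rest. Replace the block by three blocks: the two lower parts, then $s$ alone, then the two upper parts. If there is no such block, append $s$ alone as a new last block.

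\item[Contact of $(a,b)$.] Add the edge $ab$ to $H$. If $a$ and $b$ are in the same list, halt. Otherwise they are in consecutive blocks $(A,A')$ and $(B,B')$, named so that $a\in A$ and $b\in B$. Replace these by the single block $(AB',\,A'B)$, where juxtaposition denotes concatenation.

\item[Right endpoint of $s$.] Delete $s$ from its list.
\end{description}

The output is $H$, which by construction is a subgraph of $G$. The following lemma shows in particular that the lists are sorted by height, so that the first rule makes sense.

\begin{lemma}
\label{lem:invariants}
Throughout the sweep:
\begin{enumerate}
\item[(i)] if $a\prec b$, then $a$ is no higher than $b$;
\item[(ii)] in every proper two-coloring of $H$, two segments of the same block have the same color if and only if they are in the same list.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), no watched pair meets while the line travels between events. By continuity each watched pair keeps its order, and (i) follows by transitivity. Merging two blocks or deleting a segment only removes relations from $\prec$. At a left endpoint, every segment placed before $s$ is lower than $s$. Every segment placed after $s$ is at least as high as $s$, by the way we cut and by (i) for the later blocks. Each new relation involves $s$ or goes from a segment before $s$ to one after it, so (i) is preserved.

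Property (ii) is trivial for a block of one segment, and survives cutting a block, deleting a segment, and adding an edge to $H$. At a merge, the new edge forces $a$ and $b$ to have different colors. Then $A$ and $B'$ have the color of $a$, while $A'$ and $B$ have the color of $b$.
\end{proof}

\begin{lemma}
\label{lem:certificate}
The output $H$ is a certificate for $G$.
\end{lemma}

\begin{proof}
If the sweep halts at a contact, then $H$ has an edge within one list. By (ii) it has no proper two-coloring, and there is nothing to prove.

Otherwise, let segments $a$ and $b$ meet at a point $p$. Consider the moment when the sweep line passes through $p$, after all left endpoints and contacts on that line have been processed and before any right endpoint on it has been. Both $a$ and $b$ are active. No watched pair meets on the line, so by (i) height increases strictly along watched pairs, and hence along $\prec$. Since $a$ and $b$ have equal heights, they are incomparable, and so lie in opposite lists of one block. By (ii), every proper two-coloring of $H$ gives them different colors, and this remains true as $H$ gains edges.
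\end{proof}

\begin{lemma}
\label{lem:time}
The sweep processes at most $2n$ contacts and takes $O(n\log n)$ time.
\end{lemma}

\begin{proof}
The number of blocks starts at zero and increases only at left endpoints, by at most two each time. Each contact either decreases it by one or halts the sweep with a block remaining. So there are at most $2n$ contacts, and at most $4n$ events.

We use balanced search trees that support search, insertion, deletion, splitting and concatenation in $O(\log n)$ time each~\cite{Tar}. Each list is stored in such a tree, with parent pointers so that a segment can find its list and block. The sequence of blocks is stored in one more tree, and each block records the first and last elements of its lists. By (i), the maximum heights of the blocks form a nondecreasing sequence, so the block needed at a left endpoint can be found by binary search. Each rule therefore takes $O(1)$ tree operations.

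Pending events are kept in a priority queue. A segment belongs to at most four watched pairs, and stores pointers to their contacts. A rule changes only $O(1)$ watched pairs: those where a list is cut, joined or shortened, and those at the boundaries of the affected blocks. Thus each event also takes $O(1)$ queue operations, and costs $O(\log n)$ time in all.
\end{proof}

\begin{theorem}
\label{thm:segments}
Given $n$ line segments in the plane, in $O(n\log n)$ time we can find either a proper two-coloring of their intersection graph or an odd cycle in it.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:certificate} and~\ref{lem:time}, the sweep finds a certificate with at most $2n$ edges within this time. Apply breadth-first search to it.
\end{proof}

\section{Open Segments and Polygons}
\label{sec:polygons}

In a graph drawing, edges that share only an endpoint should not count as intersecting. A standard use of an infinitesimal~\cite{EM} handles this case, and will also let us treat polygon boundaries.

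\begin{lemma}
\label{lem:open}
A certificate with at most $2n$ edges can be found in $O(n\log n)$ time even if some of the $n$ segments are open or half-open.
\end{lemma}

\begin{proof}
After the shear, move each excluded endpoint inward by an $\varepsilon$ fraction of its segment, producing closed segments. This creates no intersections, and for all sufficiently small $\varepsilon>0$ it destroys none. Run the sweep with $\varepsilon$ as a symbol. Each geometric test reduces to signs of polynomials of bounded degree in $\varepsilon$. For small $\varepsilon$, such a sign is that of the lowest-order nonzero coefficient (or zero if there is none), so each test still takes constant time.
\end{proof}

We regard a simple polygon as a closed region. Two such regions intersect exactly when their boundaries meet or one contains the other. To detect containment we use planar point location: a subdivision of the plane by $n$ non-crossing segments can be constructed, with the outer boundary and holes of each face, in $O(n\log n)$ time~\cite[Chapter~2]{BCKO}, and preprocessed in the same time so that a query point can be located in $O(\log n)$ time~\cite{ST}.

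\begin{theorem}
\label{thm:polygons}
Given simple polygons with $n$ sides in all, in $O(n\log n)$ time we can find either a proper two-coloring of their intersection graph or an odd cycle in it.
\end{theorem}

\begin{proof}
Partition the boundary of each polygon into half-open sides, and apply Lemma~\ref{lem:open} to all of the sides. Sides of the same polygon are disjoint, so each edge of the certificate joins sides of two different polygons. Let $H$ be the graph on the polygons formed by these pairs. A proper two-coloring of $H$ induces one of the certificate, and therefore gives different colors to any two polygons whose boundaries meet. If $H$ has an odd cycle, return it. Otherwise two-color $H$.

Within one color class the boundaries are disjoint, so the faces they form are arranged in a tree by nesting: the parent of a bounded face is the face just outside its outer boundary. We can list the polygons of the class that contain a point by locating the point and walking up this tree, in constant time per polygon. (For a point on a boundary, start from the face just inside.)

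For one vertex of each polygon $P$, list the polygons of both classes that contain it. As soon as three are found, return them as a triangle. If this never happens, each chosen vertex lies in at most one polygon $Q$ other than its own polygon $P$, and we add the edge $PQ$ to $H$. Now every pair of nested polygons is an edge of $H$, so $H$ is a certificate with $O(n)$ edges. A second breadth-first search finishes the algorithm.
\end{proof}

\section{Separating Balls}
\label{sec:balls}

Fix the dimension $d$, on which all constants in this section may depend, and put $\gamma=1/(3d)$. Balls are closed. We use the fact that the $k$th smallest of $n$ numbers can be selected in $O(n)$ time~\cite{BFPRT}.

\begin{lemma}
\label{lem:separator}
Let $X$ be a set of $n$ balls in $\R^d$, with $n$ larger than a suitable constant. In $O(n)$ time we can find either three pairwise intersecting balls, or subsets $X_1,X_2\subset X$ such that every intersecting pair lies within one of the subsets and
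\[
|X_1|,\,|X_2|\le\Bigl(1-\frac1{8d}\Bigr)n,\qquad |X_1|+|X_2|\le n+O(n^{1-\gamma}).
\]
\end{lemma}

\begin{proof}
Let $k=\lceil n/(4d)\rceil$, and let $m$ be the least power of two with $m^{3d}\ge n$. Form the box that extends, along each axis, from the $k$th smallest to the $k$th largest coordinate of a center. It misses at most $2d(k-1)<n/2$ centers. If it is a single point, return three concentric balls. Otherwise choose units so that its longest side has length $2m$, bisect that side, and let $R$ be a closed half of the box that contains at least $n/4$ centers. Write $f(p)$ for the distance from a point $p$ to $R$. At least $k$ centers lie on or beyond the far end of the other half, and these have $f\ge m$.

Starting with $[0,m)$, repeatedly bisect the current half-open interval and keep the half that contains the values of $f$ for fewer centers. We stop at an interval of unit length, which contains at most $n/m$ of the values. The work decreases geometrically and totals $O(n)$. Let $t$ be the midpoint of this interval. Put a ball with center $c$ and radius $r$ into $X_1$ if $f(c)\le t+r$, and into $X_2$ if $f(c)\ge t-r$. Every point $p$ of the ball satisfies $|f(p)-f(c)|\le r$. Hence two balls with a common point $p$ are both in $X_1$ if $f(p)\le t$, and both in $X_2$ if $f(p)\ge t$.

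The set $S=X_1\cap X_2$ consists of the balls with $|f(c)-t|\le r$. By the choice of $t$, at most $n/m$ of them have $r<1/2$. Call the other balls of $S$ \emph{large}. A large ball has a point within distance $m$ of $R$, and contains a ball of radius $1/2$ that includes this point. These smaller balls lie within distance $m+1$ of $R$, and so in a common cube of side $6m$. Choose an integer constant $C$ such that $C$ balls of radius $1/2$ have total volume at least $2\cdot 6^d$. Then among any $Cm^d+1$ large balls, three have a point in common. If there are that many, take exactly that many and find a pairwise intersecting triple by brute force, in time $O(m^{3d})=O(n)$.

Otherwise $|S|\le n/m+Cm^d=O(n^{1-\gamma})$, and $|X_1|+|X_2|=n+|S|$. The balls whose centers have $f=0$ are in $X_1$ and those whose centers have $f\ge m$ are in $X_2$, so each subset has at least $n/(4d)$ members. Each therefore has at most $n-n/(4d)+|S|$ members, which is at most $(1-1/(8d))n$ for large $n$.
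\end{proof}

\begin{theorem}
\label{thm:balls}
Given $n$ balls in $\R^d$, for fixed $d$, in $O(n\log n)$ time we can find either a proper two-coloring of their intersection graph or an odd cycle in it.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:separator} recursively, testing all pairs in subproblems of constant size. If the lemma ever finds a triangle, return it. Otherwise we have listed every edge of the intersection graph, and we apply breadth-first search.

The recursion has depth $O(\log n)$. Give its root weight one, and divide the weight of each subproblem between its two children in proportion to their sizes. Passing from a subproblem of size $s$ to a child multiplies the ratio of size to weight by at most $1+O(s^{-\gamma})$. Sizes decrease geometrically along each path, so the product of these factors is $O(1)$, and a subproblem of weight $w$ has size $O(wn)$. The weights sum to at most one over any level, and also over the leaves. So each level takes $O(n)$ time, and the leaves list $O(n)$ edges.
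\end{proof}

\section{Conclusions}

We have shown that a sweep can test bipartiteness while knowing only the relative colors within runs of consecutive segments. The components are not lost by working in this way. A certificate for a bipartite graph has the same components as the graph, since otherwise we could swap the colors in one component of the certificate and obtain an improper coloring of the graph. Also, the sweep uses straightness only to compute heights and contacts. It applies unchanged to the graphs of continuous functions on closed intervals, however often they cross, provided that heights and first contacts can be computed in constant time.

Eppstein~\cite{Epp} asked whether bipartiteness of intersection graphs can be maintained efficiently as the objects are inserted, deleted or moved. Might a certificate built from local rules be easier to maintain than the components themselves?

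\begin{thebibliography}{99}
\small

\bibitem{BO}
J.~L. Bentley and T.~A. Ottmann.
Algorithms for reporting and counting geometric intersections.
\emph{IEEE Trans. Computers} C-28(9):643--647, 1979.

\bibitem{BCKO}
M.~de~Berg, O.~Cheong, M.~van~Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}, 3rd ed.
Springer, 2008.

\bibitem{BFPRT}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. Syst. Sci.} 7(4):448--461, 1973.

\bibitem{Chan}
T.~M. Chan.
Finding triangles and other small subgraphs in geometric intersection graphs.
\emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2023. arXiv:2211.05345.

\bibitem{DEH}
M.~B. Dillencourt, D.~Eppstein, and D.~S. Hirschberg.
Geometric thickness of complete graphs.
\emph{J. Graph Algorithms Appl.} 4(3):5--17, 2000.

\bibitem{EM}
H.~Edelsbrunner and E.~P. M\"ucke.
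Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms.
\emph{ACM Trans. Graphics} 9(1):66--104, 1990.

\bibitem{Epp}
D.~Eppstein.
Testing bipartiteness of geometric intersection graphs.
\emph{ACM Trans. Algorithms} 5(2), Article 15, 2009. arXiv:cs/0307023.

\bibitem{EGIN}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig.
Sparsification---a technique for speeding up dynamic graph algorithms.
\emph{J. ACM} 44(5):669--696, 1997.

\bibitem{EMT}
D.~Eppstein, G.~L. Miller, and S.-H. Teng.
A deterministic linear time algorithm for geometric separators and its applications.
\emph{Fundamenta Informaticae} 22(4):309--329, 1995.

\bibitem{HP}
S.~Har-Peled.
A simple proof of the existence of a planar separator.
arXiv:1105.0103, 2011.

\bibitem{HKM}
M.~Hoffmann, V.~Kusters, and T.~Miltzow.
Halving balls in deterministic linear time.
arXiv:1405.1894, 2014.

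\bibitem{MS}
A.~Mantler and J.~Snoeyink.
Intersecting red and blue line segments in optimal time and precision.
\emph{Discrete and Computational Geometry (JCDCG 2000)}, LNCS 2098, pp.~244--251, 2001.

\bibitem{RT}
P.~Rosenstiehl and R.~E. Tarjan.
Gauss codes, planar Hamiltonian graphs, and stack-sortable permutations.
\emph{J. Algorithms} 5(3):375--390, 1984.

\bibitem{ST}
N.~Sarnak and R.~E. Tarjan.
Planar point location using persistent search trees.
\emph{Commun. ACM} 29(7):669--679, 1986.

\bibitem{SH}
M.~I. Shamos and D.~Hoey.
Geometric intersection problems.
\emph{Proc. 17th IEEE Symp. Foundations of Computer Science}, pp.~208--215, 1976.

\bibitem{SW}
W.~D. Smith and N.~C. Wormald.
Geometric separator theorems and applications.
\emph{Proc. 39th IEEE Symp. Foundations of Computer Science}, pp.~232--243, 1998.

\bibitem{Tar}
R.~E. Tarjan.
\emph{Data Structures and Network Algorithms}.
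SIAM, 1983.

\bibitem{ZD}
J.~Z. Zhao and D.~P. Dobkin.
Optimal algorithms for computing connected components of bichromatic line segments and polygons.
Technical Report TR-366-92, Princeton University, 1992.

\end{thebibliography}

\end{document}
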